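# A dimension-free Berry–Esseen theorem of order 1/n for balls and chi-square statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a fourth-moment bound in the central limit theorem for centred balls, for arbitrary independent summands. The constant does not depend on the dimension, provided a fixed fraction of $\operatorname{tr}\Sigma^2$ lies outside the four largest eigenvalues of the covariance $\Sigma$. It follows that the Kolmogorov error of the chi-square approximation has exact order $1/n$ for Friedman's statistic, uniformly in the number $r\ge6$ of treatments. For Pearson's statistic with $k\ge6$ equiprobable cells the exact order is $\min(1,\sqrt k/n)$. This answers questions of Gaunt and Reinert and of Naumov, Samsonov, Spokoiny and Ulyanov.

## 1. Introduction

Let $\xi_1,\dots,\xi_n$ be independent centred random vectors with finite fourth moments, in $\mathbb R^d$ or in a separable Hilbert space. Let $S=\sum\xi_j$ have covariance $\Sigma\ne0$, let $G\sim N(0,\Sigma)$, and put
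$$\Delta=d_K(|S|^2,|G|^2),$$
where $d_K$ is the Kolmogorov distance. "The i.i.d. case" means $\xi_j=X_j/\sqrt n$ with $X_j$ independent copies of $X$.

### Previous results

*Fixed law.* In the i.i.d. case with $\Sigma=I_d$, Esseen [4] proved $\Delta=O(n^{-d/(d+1)})$. Bentkus and Götze obtained $O(1/n)$ for $d\ge9$ [1], and for degenerate U-statistics with nine nonzero eigenvalues [2]. Götze and Zaitsev [9] reached the optimal threshold $d\ge5$. Their bound is $c_d\,E|X|^4/n$, with $c_d$ unspecified.

*Growing dimension.* For isotropic sums with bounded coordinate fourth moments, Fang and Koike [5] proved $\Delta\le C(n^{-1/8}+(d/n)^{1/6})$. The strongest result we know is due to Naumov, Samsonov, Spokoiny and Ulyanov [13]. Put $r(\Sigma)=\operatorname{tr}\Sigma/\|\Sigma\|_{op}$ and $v(\Sigma)=\operatorname{tr}\Sigma^2/\|\Sigma\|_{op}^2$. They prove $\Delta\le Cr(\Sigma)/n$ for independent summands under four assumptions:

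- the covariances of the summands are balanced;
- all one-dimensional marginals have bounded kurtosis;
- $r(\Sigma)\le Cv(\Sigma)$;
- $v(\Sigma)\ge6$.

They ask whether $v(\Sigma)\ge5$ suffices.

*Classical tests.* For Friedman's statistic with $r$ treatments, Gaunt and Reinert [7] obtained a Kolmogorov bound of order $(\sqrt r/n)^{1/4}$. They left open whether the condition $\sqrt r/n\to0$ is optimal. For Pearson's statistic, the Kolmogorov bound of [6] is explicit in the cell probabilities but suboptimal in $n$.

### New results

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$, and let $(\xi_j')$ be an independent copy of $(\xi_j)$. Define
$$\rho_s=\frac{\sum_{k\ge s}\lambda_k^2}{\sum_k\lambda_k^2},\qquad
\varepsilon=\frac{\sum_j\operatorname{Var}|\xi_j|^2+\sum_jE\langle\xi_j,\xi_j'\rangle^2+\big(\sum_{j,k}E\langle\xi_j,\xi_k'\rangle^4\big)^{1/2}}{\operatorname{tr}\Sigma^2}.$$
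Throughout, $C,c>0$ are absolute constants.

**Theorem 1.** *We have*
$$\Delta\le C\rho_5^{-C}\,\varepsilon .$$
*For $s\in\{1,2,3,4\}$ and $0<\kappa<1/2$ we have $\Delta\le C_\kappa\rho_s^{-C_\kappa}\varepsilon^{s/4-\kappa/2}$.*

Since $\rho_1=1$, the case $s=1$ needs no spectral assumption. In dimension four the rate is $n^{-1+o(1)}$, compared with Esseen's $n^{-4/5}$. Section 6 shows that the index 5 and the exponents $s/4$ are optimal, and that no term of $\varepsilon$ can be dropped. We do not optimise the constants or the power of $\rho_s$.

By Cauchy–Schwarz, $\varepsilon\le2\sum E|\xi_j|^4/\operatorname{tr}\Sigma^2$. This gives the Lyapunov-type bound
$$\Delta\le C\rho_5^{-C}\,\frac{\sum_jE|\xi_j|^4}{\operatorname{tr}\Sigma^2}.\tag{1}$$
The assumptions of [13] give $\sum E|\xi_j|^4=O((\operatorname{tr}\Sigma)^2/n)$, and always $\rho_5\ge1-4/v(\Sigma)$. So (1) contains the main theorem of [13] and answers its question affirmatively.

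Theorem 1 is often better than (1) by a power of the dimension. In the i.i.d. case,
$$\varepsilon\le\frac{\operatorname{Var}|X|^2+2(E\langle X,X'\rangle^4)^{1/2}}{n\operatorname{tr}\Sigma^2}.\tag{2}$$

**Corollary 2.** *The following hold for all $n\ge1$.*

*(a) Under the null hypothesis, Friedman's statistic $F$ with $n$ trials and $r\ge6$ treatments satisfies*
$$c/n\le d_K(F,\chi^2_{r-1})\le C/n .$$
*Moreover $\sup_{r\ge2}d_K(F,\chi^2_{r-1})\to0$ as $n\to\infty$, so no growth condition on $r$ is needed.*

*(b) Pearson's statistic $P$ with $k\ge6$ cells of probabilities $p_a>0$ satisfies*
$$d_K(P,\chi^2_{k-1})\le\frac C{nk}\Big[\sum_ap_a^{-1}-k^2+\Big(\sum_ap_a^{-2}\Big)^{1/2}\Big].$$
*For equiprobable cells the distance has exact order $\min(1,\sqrt k/n)$.*

*(c) If $X$ is isotropic and log-concave in $\mathbb R^d$, $d\ge5$, then $d_K(|S|^2,\chi^2_d)\le C/n$.*

*(d) Let $h\ne0$ be a symmetric, degenerate, positive semidefinite kernel with eigenvalues $\lambda_k$, and let $X_j$ be i.i.d. With $Z_k$ independent standard normals,*
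$$d_K\Big(\frac1n\sum_{j\ne k}h(X_j,X_k),\ \sum_k\lambda_k(Z_k^2-1)\Big)\le C\rho_5^{-C}\,\frac{(Eh(X_1,X_2)^4)^{1/2}}{n\,Eh(X_1,X_2)^2}.$$

We prove a more general statement, allowing indefinite forms and arbitrary diagonal terms. Write $Q[x]=\langle x,Qx\rangle$, and let $Z$ be a standard Gaussian vector.

**Theorem 3.** *Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $|\lambda_1|\ge\dots\ge|\lambda_d|>0$ and $\sum\lambda_k^2=1$. Let $(x_j,\eta_j)\in\mathbb R^d\times\mathbb R$, $1\le j\le n$, be independent and centred, with $E|x_j|^4+E\eta_j^2<\infty$ and $\sum_j\operatorname{Cov}x_j=I$. Put*
$$T=\sum_{j\ne k}\langle x_j,\Lambda x_k\rangle+\sum_j\eta_j,\qquad T_\infty=\Lambda[Z]-\operatorname{tr}\Lambda,$$
$$\varepsilon=\sum_jE\eta_j^2+\sum_jE\langle x_j,|\Lambda|x_j'\rangle^2+\Big(\sum_{j,k}E\langle x_j,|\Lambda|x_k'\rangle^4\Big)^{1/2}.$$
*Then $d_K(T,T_\infty)$ satisfies the bounds of Theorem 1.*

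To deduce Theorem 1 in finite dimension, restrict to the range of $\Sigma$ and scale so that $\operatorname{tr}\Sigma^2=1$. Take $\Lambda=\Sigma$, $x_j=\Sigma^{-1/2}\xi_j$ and $\eta_j=|\xi_j|^2-E|\xi_j|^2$. In infinite dimension, project onto the first $d$ eigenvectors and let $d\to\infty$. The parameters converge, and $d_K$ is lower semicontinuous under weak convergence.

### Method

At high frequencies we use Götze's symmetrisation [8] and a Hölder argument in the spirit of Halász [10]. These reduce the problem to a single $s\times s$ Gram matrix. Such matrices also appear in [2, 13]. Ours is well conditioned even when every $\lambda_k$ is tiny. We then apply the Götze–Margulis estimate [3], as in [9].

At low frequencies we use a second-order expansion of Bergström type, along a path that deletes summands and adds Gaussian noise. Derivatives in directions with large eigenvalues are moved onto this noise. Their cost is polynomial in a frequency-dependent effective dimension $N$, and the same noise supplies a factor $e^{-cN}$. This removes the dimension from the bound.

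## 2. Set-up

Fix $s\le5$ with $\rho=\rho_s>0$. If $s=5$, put $\kappa=1/2$. The goal in all cases is
$$d_K(T,T_\infty)\lesssim\varepsilon^{s/4-\kappa/2}.$$
Here $\lesssim$ hides a factor $C_\kappa\rho^{-C_\kappa}$, while $\ll$ will hide an absolute constant. Let $\phi,\phi_\infty$ be the characteristic functions of $T,T_\infty$, and let $\varphi_U$ be that of a vector $U$. Unmarked norms of matrices and tensors are Hilbert–Schmidt norms.

**Moments.** For a matrix $\Gamma$ put $\hat\Gamma=|\Lambda|^{1/2}\Gamma|\Lambda|^{1/2}$. For a positive measure $\mu$, or a random vector with law $\mu$, put $\mathcal T(\mu)=\int(|\Lambda|^{1/2}x)^{\otimes4}d\mu$. With $\Sigma_j=\operatorname{Cov}x_j$,
$$\varepsilon=\sum E\eta_j^2+\sum\|\hat\Sigma_j\|^2+\Big\|\sum\mathcal T(x_j)\Big\|.$$
For diagonal $Q$, Cauchy–Schwarz for tensors gives
$$\int Q[x]^2d\mu\le\|\mathcal T(\mu)\|\,\|Q\Lambda^{-1}\|^2,\qquad
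\iint\langle x,Qy\rangle^4d\mu\,d\mu'\le\|\mathcal T(\mu)\|\,\|\mathcal T(\mu')\|\,\|Q\Lambda^{-1}\|_{op}^4.\tag{3}$$
The tensor $\mathcal T(x_j\pm x_j')$ equals $2\mathcal T(x_j)$ plus six permuted copies of $\hat\Sigma_j\otimes\hat\Sigma_j$. Also $\langle\mathcal T(x_j),\mathcal T(x_k)\rangle\ge0$. So for every index set $J$,
$$\Big\|\sum_{j\in J}\mathcal T(x_j\pm x_j')\Big\|\le6\varepsilon.\tag{4}$$

**Blocks.** Fix a partition of the indices into sets $J_1,\dots,J_8$ such that $\Gamma_l=\sum_{j\in J_l}\Sigma_j$ satisfies
$$\|\hat\Gamma_l-|\Lambda|/8\|^2\le\varepsilon\qquad(1\le l\le8).\tag{5}$$
One exists, since for a uniformly random partition the sum of the left sides has mean $\frac78\sum\|\hat\Sigma_j\|^2$.

For $\tau\in[0,1]$, keep each point $(x_j,\eta_j)$ independently with probability $1-\tau$. We also allow one prescribed point to be deleted outright. With independent standard Gaussian vectors $Z_0,\dots,Z_8$, put
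$$W_0=\tfrac13\sqrt\tau Z_0,\qquad W_l=\tfrac13\sqrt\tau Z_l+\sum_{j\in J_l\text{ kept}}x_j,\qquad W=\sum_{l=0}^8W_l .$$
For $1\le l\le8$, *block $l$* consists of $Z_l$ and the kept points of $J_l$. For $t>0$ define
$$\omega=\omega(t,\tau)=\sup\big|E\,uv\,e^{2it\langle W_l,\Lambda W_{l'}\rangle}\big|\le1 .$$
The supremum is over the deleted point (if any), over distinct blocks $l,l'$, and over functions $u$ of block $l$ and $v$ of block $l'$ with $|u|,|v|\le1$. Conditioning on all but two blocks gives $|\phi(t)|\le\omega(t,0)$.

Finally put
$$M=\operatorname{diag}\big(\min(t|\lambda_k|,\tau^{-1/2})\big),\qquad A=\operatorname{tr}M^2\le t^2,\qquad N=\tau A,\qquad\beta=\varepsilon t^2 .$$
Note that
$$\varepsilon\|M^2\Lambda^{-1}\|^2\le\beta A.\tag{6}$$

## 3. Decay of characteristic functions

**Proposition 4.** *Let $\varepsilon\le c\rho^C$ for suitable $c,C$, and put $m=\lfloor1/\varepsilon\rfloor$. For $0<t\le\varepsilon^{-1/2}$ and all $\tau$,*
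$$\omega\ll e^{-cN}\qquad\text{and}\qquad\omega\lesssim t^{-s/2}.$$
*Moreover,*
$$\int_{\varepsilon^{-1/2}}^{m/2}\omega(t,0)\,\frac{dt}t\lesssim\varepsilon^{s/4-\kappa/2}.$$

**Step 1: symmetrisation.** Let $U,V$ be independent vectors with $|\varphi_{W_l}|\le2\varphi_U$ and $|\varphi_{W_{l'}}|\le2\varphi_V$. Let $\bar W_l$ be an independent copy of $W_l$. Cauchy–Schwarz in block $l'$ gives
$$\begin{aligned}\big|E\,uv\,e^{2it\langle W_l,\Lambda W_{l'}\rangle}\big|^2&\le E\big|\varphi_{W_{l'}}(2t\Lambda(W_l-\bar W_l))\big|\\&\le2E|\varphi_{W_l}(2t\Lambda V)|^2\le4Ee^{2it\langle U,\Lambda V\rangle}.\end{aligned}\tag{7}$$
Let $\nu_l$ be the sum of the laws of $x_j-x_j'$ over $j\in J_l$, and put
$$\psi_l(w)=\sum_{j\in J_l}\big(1-|\varphi_{x_j}(w)|^2\big)=\tfrac12\int|1-e^{i\langle w,x\rangle}|^2\,d\nu_l .$$
Since $\int xx^\top d\nu_l=2\Gamma_l\preceq2I$, the function $\sqrt{\psi_l}$ is 1-Lipschitz. In particular $\psi_l(w)\le|w|^2$. Also
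$$|\tau+(1-\tau)\varphi_{x_j}|\le\exp\big(-(1-\tau)(1-|\varphi_{x_j}|^2)/2\big).$$
Hence $|\varphi_{W_l}|\le2e^{-\psi_l/18}$ for all $\tau$, where the factor 2 allows for the deleted point. Let $U_l$ be independent compound Poisson vectors with characteristic functions $e^{-\psi_l/18}$.

**Step 2: the bound $e^{-cN}$.** Put $M_1=\frac23\sqrt\tau M$, so that $\|M_1\|_{op}\le1$. Apply (7) with $U=U_l$ and $V=(2t\Lambda)^{-1}M_1Z$. This is allowed because $\operatorname{Cov}V\preceq\tau I/9$. We get
$$\omega^2\le4\max_lE\exp(-\psi_l(M_1Z)/18).$$
Since $\beta\le1$, (3)–(6) give
$$\int|M_1x|^2d\nu_l\ge N/9-2\sqrt N,\qquad\int|M_1x|^4d\nu_l\le6N .$$
For $y\ge0$ and $0<a\le1/2$ we have $1-e^{-y/2}\ge ay-a^2y^2/2$. Taking $a$ to be a small constant, we obtain for $N\ge C$ that
$$E\psi_l(M_1Z)=\int(1-e^{-|M_1x|^2/2})\,d\nu_l\ge cN .$$
The function $\sqrt{\psi_l(M_1Z)}$ is 1-Lipschitz in $Z$. Its variance is therefore at most 1, so its mean is at least $c\sqrt N$ for large $N$. Gaussian concentration gives $\omega\ll e^{-cN}$.

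**Step 3: a well-conditioned Gram matrix.** By (7), it remains to estimate
$$\Psi(t)=Ee^{2it\langle U_l,\Lambda U_{l'}\rangle}$$
for each pair $l\ne l'$. By infinite divisibility, write $U_l=m^{-1/2}\sum_{a\le m}P_a$ and $U_{l'}=m^{-1/2}\sum_{b\le m}P_b'$. Each family is i.i.d. with positive characteristic function. We have $\operatorname{Cov}P_1=\Gamma_l/9$, and the fourth cumulant tensor of $P_1$ is $\frac m{18}\int x^{\otimes4}d\nu_l$. So $\|\mathcal T(P_1)\|\le4$ by (4), and likewise for $P_1'$.

Let $K=(\langle P_a,\Lambda P_b'\rangle)_{a,b\le s}$. By (3), $EK_{ab}^4\le16$. The entries along any permutation are independent, so $E(\det K)^4\ll1$. By Cauchy–Binet,
$$E(\det K)^2=(s!)^2\,81^{-s}\,e_s(\Gamma_l\Lambda\Gamma_{l'}\Lambda),$$
where $e_s$ is the $s$-th elementary symmetric function of the eigenvalues.

With $O=\operatorname{sign}\Lambda$, this $e_s$ is a fixed polynomial in the traces of $(\hat\Gamma_lO\hat\Gamma_{l'}O)^k$, $k\le s$. These traces are $C$-Lipschitz in $\hat\Gamma_l,\hat\Gamma_{l'}$ on the Hilbert–Schmidt unit ball. Summing successively over distinct indices shows that
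$$s!\,e_s(\Lambda^2)\ge\rho^s.\tag{8}$$
Therefore (5) gives $E(\det K)^2\ge c\rho^s-C\sqrt\varepsilon\gg\rho^s$.

Call $K$ *good* if $\|K\|_{op},\|K^{-1}\|_{op}\le L$. Apply Paley–Zygmund to $(\det K)^2$ and Markov's inequality to $\|K\|$. This gives $1\le L\lesssim1$ and $p\le1/8$, with $1/p\lesssim1$, such that $K$ is good with probability at least $2p$.

**Step 4: reduction to dimension $s$.** Put $R^2=mp/s$. Our assumption on $\varepsilon$ ensures $R\ge1$. Let $Y,Y'\in\mathbb Z^s$ be independent, with i.i.d. coordinates of characteristic function $e^{-R^2(1-\cos u)}$.

Let $\mathcal A$ be an event determined by $P_1,\dots,P_s$, of probability at least $p$. For every $v$,
$$\varphi_{P_1}(v)^m\le e^{-m(1-\varphi_{P_1}(v))}\le\exp\Big(-R^2E\Big[\sum_{a\le s}(1-\cos\langle P_a,v\rangle)\Bigm|\mathcal A\Big]\Big).$$
Substitute an independent random vector $V$ for $v$. Convexity of $F\mapsto\log E_Ve^{F(V)}$, followed by Jensen's inequality, gives
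$$\Big(Ee^{i\langle\sum_{a\le m}P_a,V\rangle}\Big)^{1/2}\le E\Big[\Big(E_{Y,V}\,e^{i\langle\sum_{a\le s}Y_aP_a,V\rangle}\Big)^{1/2}\Bigm|\mathcal A\Big].$$

Apply this first to the family $P'$, with the event that $\Pr(K\text{ good}\mid P'_1,\dots,P'_s)\ge p$. That event has probability at least $p$. Then fix such $P'_1,\dots,P'_s$ and apply it to the family $P$, with the event that $K$ is good. We obtain
$$\Psi(t)^{1/2}\le\int\Theta_K(2t/m)^{1/2}\,\pi(dK),\qquad\Theta_K(\theta)=Ee^{i\theta\langle Y,KY'\rangle}.\tag{9}$$
Here $\pi$ is a probability measure on good matrices, and it does not depend on $t$.

**Step 5: lattice estimates.** Fix a good $K$. Shifting the contour in the Fourier inversion formula by $\pm i/R$ gives $\Pr(Y_1=k)\ll R^{-1}e^{-|k|/R}$. Take the expectation over $Y$ first, and use $1-\cos u\ge c\operatorname{dist}(u,2\pi\mathbb Z)^2$. With $\mathcal L_0=2\pi\mathbb Z^s\times K\mathbb Z^s$, this gives
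$$\Theta_K(\theta)\ll R^{-s}\sum_{(y,z)\in\mathcal L_0}\exp\Big(-\frac{R|y+\theta z|+|z|/R}L\Big).\tag{10}$$

Suppose $\theta\le1/R$. Then $|y|\le R|y+\theta z|+|z|/R$, so each summand is at most $e^{-|y|/(2L)}e^{-R|y+\theta z|/(2L)}$. The points $R\theta z$ are $R\theta/L$-separated. Summing over $z$ and then over $y$ gives
$$\Theta_K(\theta)\lesssim(R^2\theta)^{-s}\qquad(0<\theta\le1/R).\tag{11}$$
For $\theta=2t/m$ we have $R^2\theta=2tp/s$. Since $p\le1/8$, the range in (11) includes all $t\le\varepsilon^{-1/2}$. This proves $\omega\lesssim t^{-s/2}$.

For larger $\theta$, let $SL_2(\mathbb R)$ act on $\mathbb R^s\times\mathbb R^s$, and write $d_a(y,z)=(ay,z/a)$ and $u_\theta(y,z)=(y+\theta z,z)$. For a lattice $\mathcal L\subset\mathbb R^{2s}$, let $\alpha(\mathcal L)$ be the largest reciprocal covolume of a sublattice of any rank, with rank zero contributing 1. By the standard count in terms of successive minima, a centred ball of radius $a\ge1$ contains $\ll a^{2s}\alpha(\mathcal L)$ lattice points. So (10) gives
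$$\Theta_K(\theta)\lesssim R^{-s}\alpha(d_Ru_\theta\mathcal L_0).$$

We use the following result, which is also the key lemma of [9].

> **Götze–Margulis estimate** [3, Theorem 5.12]. If $qs>2$, then for every lattice $\mathcal L\subset\mathbb R^{2s}$ and every $g\in SL_2(\mathbb R)$,
> $$\int_{SO(2)}\alpha(gk\mathcal L)^q\,dk\le C(q,s)\,\|g\|_{op}^{qs-2}\,\alpha(\mathcal L)^q .$$

For $0\le\zeta\le1$ we can write $u_\zeta=b_\zeta k_\zeta$, where $k_\zeta$ is a rotation through the angle $\arctan\zeta$ and $b_\zeta$ is lower triangular and bounded. For $a\ge1$ the matrix $d_ab_\zeta d_a^{-1}$ is bounded, so it changes $\alpha$ by a bounded factor. Take $q=(2+\kappa)/s\ge1/2$. Jensen's inequality then gives
$$\int_0^1\alpha(d_au_\zeta\mathcal L)^{1/2}d\zeta\lesssim a^\kappa\alpha(\mathcal L)^{1/2}\qquad(a\ge1).\tag{12}$$

Let $1/R\le\theta_0\le1$ and $\mathcal L=d_{1/\theta_0}u_{\theta_0}\mathcal L_0$. Its vectors are $(y/\theta_0+z,\theta_0z)$. A nonzero one has length at least $1/L$ if $y=0$, and at least $|y|/2\ge\pi$ otherwise. So $\alpha(\mathcal L)\lesssim1$ by Minkowski's theorem. Moreover
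$$d_Ru_{\theta_0+\theta_0^2\zeta}\,\mathcal L_0=d_{R\theta_0}u_\zeta\,\mathcal L .$$
By (12), the average of $\Theta_K^{1/2}$ over $[\theta_0,\theta_0+\theta_0^2]$ is $\lesssim R^{-s/2}(R\theta_0)^\kappa$. Cover $[1/R,1]$ by consecutive intervals of this form. Then
$$\int_{1/R}^1\Theta_K(\theta)^{1/2}\frac{d\theta}\theta\lesssim R^{\kappa-s/2}\int_0^2\theta^{\kappa-1}d\theta\lesssim\varepsilon^{s/4-\kappa/2}.$$
By (11), the remaining range $2\varepsilon^{-1/2}/m\le\theta\le1/R$ contributes $\lesssim\varepsilon^{s/4}$. Integrating against $\pi$ in (9) completes the proof. ∎

## 4. The expansion

This section needs neither a spectral assumption nor smallness of $\varepsilon$.

**Proposition 5.** *Suppose $\beta\le\min(1,t)$, and put $H=\min(1,t)+A$. Then*
$$|\phi(t)-\phi_\infty(t)|\ll\beta\,\big[\omega\,(1+H)\big]_{\tau=1}+\beta\int_0^1\omega\,(1+H)(1+\tau H)\,d\tau .$$

**Step 1: an exact identity.** Write $\mathbf x=(x,\eta)$. The operation
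$$(x,\eta)\oplus(x',\eta')=(x+x',\ \eta+\eta'+2\langle x,\Lambda x'\rangle)$$
makes $\mathbb R^d\times\mathbb R$ an abelian group, and $T$ is the last coordinate of $\bigoplus_j(x_j,\eta_j)$. Products of measures will mean convolutions in this group, and $1$ is the unit mass at the origin. Let $f(\mathbf x)=e^{it\eta}$, and write $\sigma f=\int f\,d\sigma$.

Let $\mu_j$ be the law of $(x_j,\eta_j)$ and put $D_j=\mu_j-1$. The laws $\gamma_\tau$ of $(\sqrt\tau Z,\tau\Lambda[Z]-\tau\operatorname{tr}\Lambda)$ form a convolution semigroup. Put
$$\mathcal B=\gamma_\tau\prod_j\big(1+(1-\tau)D_j\big),$$
and let $\mathcal B_j$ be the same product without factor $j$. These are the laws of $(W,T_0)$, with no point deleted or with point $j$ deleted, where
$$T_0=\Lambda[W]-\tau\operatorname{tr}\Lambda+\sum_{j\text{ kept}}(\eta_j-\Lambda[x_j]).$$
Thus $\mathcal Bf$ equals $\phi(t)$ at $\tau=0$ and $\phi_\infty(t)$ at $\tau=1$.

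For $0<h\le\varepsilon$ define
$$\delta_h=\frac{\gamma_h-1}h-\sum_jD_j,\qquad\mathcal E=(1-\tau)\sum_jD_j^2\,\mathcal B_j .$$
An expression containing $\delta$ means the limit, as $h\downarrow0$, of the same expression with $\delta_h$. These limits exist for $\tau>0$. Indeed, $(\gamma_\tau\sigma)f$ is smooth in $\tau>0$ for every finite signed measure $\sigma$, because the Gaussian density depends smoothly on $\tau$ in $L^1$.

Since $\mathcal B_j=\mathcal B-(1-\tau)D_j\mathcal B_j$, differentiation gives
$$\partial_\tau(\mathcal Bf)=(\delta\mathcal B+\mathcal E)f,\qquad\partial_\tau(\delta\mathcal Bf)=(\delta^2\mathcal B+\delta\mathcal E)f.$$
The estimates below bound these derivatives uniformly on $(0,1]$, and $\mathcal Bf$ is continuous at $0$. Hence
$$\phi_\infty(t)-\phi(t)=\delta\gamma_1f+\int_0^1\mathcal Ef\,d\tau-\int_0^1\tau\,(\delta^2\mathcal B+\delta\mathcal E)f\,d\tau.\tag{13}$$
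We bound each term uniformly in $h$.

Give $x$ degree 1 and $\eta$ degree 2. Then $\delta_h$ annihilates polynomials of degree at most 2. Also $D_j^2$ annihilates polynomials $F$ of degree at most 3. To see this, note that each monomial of $F(\mathbf x\oplus\mathbf x')-F(\mathbf x)-F(\mathbf x')+F(0)$ has degree exactly 1 in one of the two points, so it has mean zero.

Away from the origin, both $|\delta_h|$ and $\sum_j|D_j^2|$ are dominated by
$$\nu=\gamma_h/h+\sum_j(2\mu_j+\mu_j^2).$$
All majorants below vanish at the origin. Direct computation and (4) give
$$\int xx^\top d\nu=5I,\qquad\|\mathcal T(\nu)\|\le9\varepsilon,\qquad\int\eta^2d\nu\le6\varepsilon .$$

**Step 2: separating large and small eigenvalues.** Let $\Pi$ project onto the coordinates with $\tau t^2\lambda_k^2>1$. Its rank is at most $A$. Put
$$B=2t\Lambda(I-\Pi),\qquad z(x,y)=\langle x,By\rangle,\qquad b(\mathbf x)=t(\eta-\Lambda[\Pi x]),$$
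$$g(x)=E\exp it\big(T_0+2\langle W,\Lambda x\rangle+\Lambda[\Pi x]\big).$$
Then $|Bx|\le2|Mx|$, and
$$\begin{aligned}Ef((W,T_0)\oplus\mathbf x)&=e^{ib(\mathbf x)}g(x),\\ Ef((W,T_0)\oplus\mathbf x\oplus\mathbf y)&=e^{ib(\mathbf x)+ib(\mathbf y)+iz(x,y)}g(x+y).\end{aligned}\tag{14}$$
Define $\bar a(y)\ge0$ by $\bar a(y)^4=|My|^4+\int z(x,y)^4\,\nu(d\mathbf x)$. We have $\sqrt A\le H$ and $\beta(1+A)\le H$. So (3) and (6) give
$$\begin{gathered}\int(|Mx|^2+b^2)\,d\nu\ll H,\qquad\int\bar a^4d\nu\ll\beta A+\beta^2\ll\beta H,\qquad\int b^2d\nu\ll\beta(1+H),\\ \|z\|_{L^2(\nu\otimes\nu)}\ll H,\qquad\|z^2\|_{L^2(\nu\otimes\nu)}\ll\beta.\end{gathered}\tag{15}$$

**Step 3: derivatives of $g$.** Put $V_l=BW_l$ for $0\le l\le8$, and $V_9=M\Pi Z_0$. These vectors are independent and centred, with covariances $\preceq4M^2$. Define
$$a(y)=|My|+\sum_l|\langle V_l,y\rangle|.$$
Then $Ea(y)^2\ll|My|^2$ and $Ea(y)^4\ll\bar a(y)^4$.

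Sixth derivatives require a truncation. For $1\le l\le8$, let $\Omega_l$ be the event that $|Mx_j|^2\le H$ for all kept points of block $l$. Let $\Omega_0,\Omega_9$ be the sure event, and put $\Omega=\bigcap\Omega_l$. Define $a_\circ$ like $a$, with $V_l^\circ=V_l1_{\Omega_l}$ in place of $V_l$. Split $g=g_\Omega+g_{\Omega^c}$ by inserting indicators in the expectation.

We claim that, uniformly in $x$,
$$\begin{aligned}|\partial_{y_1}\cdots\partial_{y_p}g_\Omega(x)|&\ll\omega\,E\prod_ka_\circ(y_k)&&(0\le p\le6),\\ |\partial_{y_1}\cdots\partial_{y_p}g_{\Omega^c}(x)|&\ll\omega\,E\,1_{\Omega^c}\prod_ka(y_k)&&(0\le p\le4).\end{aligned}\tag{16}$$
In particular, derivatives of $g$ of order at most 4 are $\ll\omega E\prod_k a(y_k)$.

The phase in $g$ depends on $x$ only through $t\Lambda[\Pi(W+x)]+\langle BW,x\rangle$. It depends on $\Pi Z_0$ only through the first of these terms. Move the derivatives falling on that term onto the density of $\Pi Z_0$. The derivative of $g$ is then the expectation of the original exponential times a bounded linear combination of monomials. Each monomial uses each $y_k$ once, in a factor $\langle V_l,y_k\rangle$ or $\langle M\Pi y_k,M\Pi y_{k'}\rangle$.

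A monomial involves at most six of the eight blocks. Condition on everything except two uninvolved blocks $l,l'$. The exponential times $1_{\Omega_l}1_{\Omega_{l'}}$ then has the form $uv\,e^{2it\langle W_l,\Lambda W_{l'}\rangle}$. Its conditional mean is at most $\omega$ in modulus, which proves the first bound.

For the second bound, write $1_{\Omega^c}=\sum_l1_{\Omega_1}\cdots1_{\Omega_{l-1}}1_{\Omega_l^c}$. In term $l$, choose two uninvolved blocks different from $l$ and argue in the same way.

**Step 4: two moment bounds.** Put $w_p=a^p+b^2$ and $w_p^\circ=a_\circ^p+b^2$ for $p=2,4$. We claim that
$$\int E\big[w_2^\circ(\mathbf x)w_4^\circ(\mathbf y)+1_{\Omega^c}w_2(\mathbf x)w_2(\mathbf y)\big]\nu(d\mathbf x)\le\Phi(\mathbf y),\qquad\int\Phi\,d\nu\ll\beta H(1+H),\tag{17}$$
where $\Phi$ does not depend on which point, if any, is deleted.

*First term.* We need an elementary fact. Let $(\chi_j,\zeta_j)$ be independent centred pairs, with $\chi_j$ a vector and $\zeta_j$ real. Suppose $|\chi_j|\le1$ and $\sum E(|\chi_j|^2+\zeta_j^2+\zeta_j^4)\ll1$. Then
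$$E\Big|\sum\chi_j\Big|^2\Big(\sum\zeta_j\Big)^4\ll1.\tag{18}$$
Indeed, after expansion, every term in which some index occurs only once vanishes. The other terms are bounded by products of sums $\sum_jE|\chi_j|^p|\zeta_j|^q$ with $p+q\ge2$ and $q\le4$. For such exponents, $|\chi|^p|\zeta|^q\le|\chi|^2+\zeta^2+\zeta^4$.

On $\Omega_l$, the non-Gaussian part of $V_l$ equals $\sum Bx_j1\{|Mx_j|^2\le H\}$, summed over the kept points of the block. These summands have norm at most $2\sqrt H$. Since $Ex_j=0$, the mean of the sum has norm at most $2A/\sqrt H\le2\sqrt H$. Centre the summands and divide by $4\sqrt H$ to obtain $\chi_j$. Take $\zeta_j=z(x_j,y)/\bar a(y)$ for kept points, and $\zeta_j=0$ otherwise. Then (18), independence and equivalence of Gaussian moments give
$$E|V_l^\circ|^2\langle V_{l'},y\rangle^4\ll H\bar a(y)^4\qquad\text{for all }l,l'.$$
By (15), $\int w_2^\circ\,d\nu\ll H+\sum|V_l^\circ|^2$. So the first term of (17) is $\ll H(\bar a^4+b^2)(\mathbf y)$, whose integral is $\ll\beta H(1+H)$.

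*Second term.* Put
$$q_1(y)=\int|Mx|^2z(x,y)^2\,\nu(d\mathbf x),\qquad q_2(\mathbf y)=|My|^2+b(\mathbf y)^2+q_1(y)/H.$$
By (15), $\int q_1d\nu\ll\beta H$ and $\int q_2\,d\nu\ll H$. The fourth-moment formula for independent sums gives $E|V_l|^2\langle V_{l'},y\rangle^2\ll H|My|^2+q_1(y)$. Hence
$$E\Big(H+\sum|V_l|^2\Big)w_2(\mathbf y)\ll Hq_2(\mathbf y).$$
This remains true after any further points are removed.

Now bound $1_{\Omega^c}$ by $\sum_j1\{|Mx_j|^2>H\}$. In term $j$, split $x_j$ off from its block and use its independence from the rest. The second term of (17) is then
$$\ll\int_{|Mx|^2>H}|Mx|^2\big(q_2(\mathbf y)+z(x,y)^2\big)\,\nu(d\mathbf x)\ll\beta q_2(\mathbf y)+q_1(y).$$
Its integral is $\ll\beta H$. This proves (17).

**Step 5: the first two terms of (13).** Let $r_pg$ denote $g$ minus its Taylor polynomial of degree $p-1$ at the origin. Define
$$\mathcal R_pg=r_pg+ib\,r_{\lfloor p/2\rfloor}g+(e^{ib}-1-ib)g,\qquad p=2,3,4 .$$
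Then $e^{ib}g-\mathcal R_pg$ is a polynomial in $\mathbf x$. Its degree is at most 2 for $p=2,3$, and at most 3 for $p=4$.

So we may replace $e^{ib}g$ by $\mathcal R_4g$ when integrating against $D_j^2$. We may also do so in $\delta_h\gamma_1f$, because $g$ is even at $\tau=1$ and the terms of degree 3 are absent. By (16), $|\mathcal R_4g|\ll\omega(\bar a^4+b^2)$. Now (14) and (15) give
$$|\mathcal Ef|\ll\omega\beta(1+H),\qquad|\delta\gamma_1f|\ll\beta\,[\omega\,(1+H)]_{\tau=1}.$$

**Step 6: the last term of (13).** It remains to prove
$$|\delta_h^2\mathcal Bf|+\sum_j|\delta_hD_j^2\mathcal B_jf|\ll\omega\beta H(1+H).\tag{19}$$
Each term is the integral of the second expression in (14) against $\delta_h(d\mathbf x)\,\sigma(d\mathbf y)$, with $\sigma=\delta_h$ or $\sigma=D_j^2$. Expand
$$e^{iz}=1+iz-z^2/2+O(|z|^3).$$
We subtract annihilated polynomials first in $\mathbf x$ and then in $\mathbf y$. The resulting mixed Taylor remainders are bounded by (16).

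For the term $z^k$ with $k=1,2$, we may replace $e^{ib}g$ by $r_{3-k}g+(e^{ib}-1)g$ in each variable. These two terms and the $O(|z|^3)$ term are then majorised by a constant times
$$\omega\Big[|z|\,(\bar a^2+|b|)(\mathbf x)\,(\bar a^2+|b|)(\mathbf y)+z^2\,(|Mx|+|b(\mathbf x)|)(|My|+|b(\mathbf y)|)+|z|^3\Big].$$
This majorant does not depend on $j$. By Cauchy–Schwarz and (15), its $\nu\otimes\nu$ integral is $\ll\omega\beta H(1+H)$.

For the constant term of the expansion, split $g=g_\Omega+g_{\Omega^c}$.

- For $g_{\Omega^c}$, use $\mathcal R_2$ in both variables. The result is $\ll\omega E\,1_{\Omega^c}w_2(\mathbf x)w_2(\mathbf y)$.
- For $g_\Omega$ and $\sigma=D_j^2$, use $\mathcal R_2$ in $\mathbf x$ and $\mathcal R_4$ in $\mathbf y$. The result is $\ll\omega E\,w_2^\circ(\mathbf x)w_4^\circ(\mathbf y)$.
- For $g_\Omega$ and $\sigma=\delta_h$, use $\mathcal R_3$ in both variables. Since $a_\circ^3+|b|a_\circ+b^2\ll(w_2^\circ w_4^\circ)^{1/2}$, the result is $\ll\omega E[w_2^\circ(\mathbf x)w_4^\circ(\mathbf y)+w_4^\circ(\mathbf x)w_2^\circ(\mathbf y)]$. No point is deleted here, and the two summands have the same $\nu\otimes\nu$ integral.

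In each case (17), with $|\delta_h|\le\nu$ and $\sum_j|D_j^2|\le\nu$ off the origin, gives the bound in (19). Substituting into (13) proves the proposition. ∎

## 5. Proof of Theorem 3

We may assume $\varepsilon\le c\rho^C$, since otherwise the claim is trivial. Esseen's smoothing and concentration inequalities [14, Chapters III and V] give
$$d_K(T,T_\infty)\ll\int_0^{m/2}|\phi-\phi_\infty|\,\frac{dt}t+\frac1m\int_0^{m/2}|\phi_\infty|\,dt .$$
By (8),
$$|\phi_\infty(t)|=\prod_k(1+4t^2\lambda_k^2)^{-1/4}\lesssim\min(1,t^{-s/2}).$$
So the second term is $\lesssim\varepsilon^{\min(1,s/4)}$. We split the first integral into three ranges.

For $t\le1$, Proposition 5 gives $|\phi-\phi_\infty|\ll\varepsilon t^2$. This range contributes $\ll\varepsilon$.

For $1\le t\le\varepsilon^{-1/2}$ we have
$$(1+H)(1+\tau H)\ll(1+N)^2\min(t^2,1/\tau).$$
Use $\omega\lesssim t^{-s/2}$ when $N\le C\log(2t)$, and $\omega\ll e^{-cN}$ otherwise. This gives $(1+N)^2\omega\lesssim t^{-s/2}\log^2(2t)$. Proposition 5 then yields
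$$|\phi(t)-\phi_\infty(t)|\lesssim\varepsilon\,t^{2-s/2}\log^3(2t).$$
This range contributes $\lesssim\varepsilon$ if $s=5$, and $\lesssim\varepsilon^{s/4}\log^4(1/\varepsilon)$ if $s\le4$.

For $\varepsilon^{-1/2}\le t\le m/2$, bound $|\phi|$ by Proposition 4 and $|\phi_\infty|$ as above. This range contributes $\lesssim\varepsilon^{s/4-\kappa/2}$. ∎

## 6. Applications and sharpness

### Proof of Corollary 2

**(a)** Put $d=r-1$. We have $F=|S|^2$ in the i.i.d. case, with
$$X=\sqrt{\tfrac{12}{r(r+1)}}\,\big(\pi(a)-\tfrac{r+1}2\big)_{a\le r}$$
and $\pi$ a uniform permutation. This vector is isotropic in a $d$-dimensional subspace, and $|X|^2=d$. The ratio $\langle X,X'\rangle/d$ is Spearman's coefficient. Its fourth moment [11] is
$$\frac{3(25r^3-38r^2-35r+72)}{25r(r+1)(r-1)^3}\le\frac3{d^2}.$$
Hence $\varepsilon\le3/n$. For $r\ge6$ we have $\rho_5\ge1/5$, which gives the upper bound. For $r\le5$, use $s=r-1$.

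For the lower bound, take $\Lambda=d^{-1/2}I$, $x_j=X_j/\sqrt n$, $\eta_j=0$ and $0<t\le1/3$ in Section 4. Then $\Pi=0$ and $A=t^2$. By (19), the last term of (13) is $O(t^3/n)$. By (15), $\int(\bar a^4+|b|\bar a^2)\,d\nu\ll t^3/n$. So, up to this error, only the part $(e^{ib}-1-ib)g$ of $\mathcal R_4g$ contributes to the first two terms of (13).

Against $\delta_h$ this part contributes $O(h)$, which vanishes in the limit. Against $D_j^2$ it contributes
$$E(e^{ib}-1-ib)\,g(x_j+x_j'),\qquad b=2t\langle x_j,\Lambda x_j'\rangle .$$
Here $Eb^2=4t^2/n^2$ and $E|b|^3\ll t^3/n^3$. Also $g(x_j+x_j')=1+O(t)$, because $ET_0^2\le2$ and $|\Lambda(x_j+x_j')|\le2$. Therefore (13) gives, uniformly in $r$ and $n$,
$$\phi(t)-\phi_\infty(t)=t^2/n+O(t^3/n).$$

Let $w$ be a fixed smooth probability density supported in $[t_0/2,t_0]$, where $t_0$ is a small absolute constant. The function $\hat w(x)=\int e^{itx}w(t)\,dt$ has bounded variation. Hence
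$$c/n\le|E\hat w(T)-E\hat w(T_\infty)|\ll d_K(T,T_\infty)=d_K(F,\chi^2_{r-1}).$$

**(b)** Let $J$ be the observed cell and $X=((1_{J=a}-p_a)/\sqrt{p_a})_{a\le k}$. Then $P=|S|^2$, the covariance is a projection of rank $k-1$, and $\langle X,X'\rangle=1_{J=J'}/p_J-1$. Thus
$$\operatorname{Var}|X|^2=\sum p_a^{-1}-k^2,\qquad E\langle X,X'\rangle^4\le2\sum p_a^{-2}.$$
The upper bound follows from (2). For equiprobable cells it equals $C\sqrt k/n$.

In that case $P$ takes values in $(k/n)\mathbb Z-n$. So $[k,k+2\sqrt k]$ contains an open interval of length $\min(k/n,\sqrt k)$ that $P$ never enters. The $\chi^2_{k-1}$ density is at least $c/\sqrt k$ there, which gives the lower bound. The qualitative threshold $n\asymp\sqrt k$ was known; see [15].

**(c)** The thin-shell theorem of Klartag and Lehec [12] states that $\operatorname{Var}|X|^2\le Cd$ for isotropic log-concave $X$. Equivalence of moments for log-concave marginals gives $E\langle X,X'\rangle^4\ll E|X|^4\ll d^2$. Now apply (2).

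**(d)** Assume $h\in L^4$. Its eigenfunctions $e_k$ with $\lambda_k>0$ are centred and lie in $L^4$. Let $h_d=\sum_{k\le d}\lambda_ke_k\otimes e_k$. The pointwise cube $h_d^3$ is a positive combination of kernels $u\otimes u$ with $u\in L^{4/3}$. The kernel $h-h_d\in L^4$ is positive semidefinite. Hence $Eh_d^3(h-h_d)\ge0$, and Hölder's inequality gives $\|h_d\|_4\le\|h\|_4$.

Apply Theorem 3 to $h_d/\|h_d\|_2$, with $x_j=n^{-1/2}(e_k(X_j))_{k\le d}$ and $\eta_j=0$. Here $\varepsilon\le2\|h\|_4^2/(n\|h_d\|_2^2)$. Now let $d$ increase to the rank of $h$. ∎

### Sharpness of Theorem 1

*Each term of $\varepsilon$ is needed.*

- The Gaussian scale mixture in [13, Proposition 3.3] has $\Delta\ge cd/n$ when $d\to\infty$ and $d=o(n)$. Its second and third terms are $O(1/n)$.
- For $\xi_j=\pm e_j$ in $\mathbb R^n$, $|S|^2$ is constant, so $\Delta\ge1/2$. The first term is $0$ and the third is $n^{-1/2}$.
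- For Pearson's statistic with equiprobable cells, the first two terms sum to $1/n$, while $\Delta\asymp\min(1,\sqrt k/n)$.

*The index 5 cannot be lowered.* For $X$ uniform on $\{\pm1\}^4$, the sequence $n\Delta$ is unbounded [13, Proposition 3.2].

*The exponents $s/4$ cannot be raised.* Let $X=(Z,\zeta U)$ with independent components: $Z\sim N(0,I_s)$, $\zeta$ uniform on $\{0,\sqrt2\}$, and $U$ uniform on the unit sphere of $\mathbb R^D$. Then $\varepsilon\asymp1/n$ and $\rho_s\ge1/s$. As $D\to\infty$,
$$|S|^2\Rightarrow\chi_s^2+\frac1n\sum_j\zeta_j^2,\qquad|G|^2\Rightarrow\chi_s^2+1 .$$
The first limit is less than 1 with probability at least $cn^{-s/4}$, and the second never is. So $\Delta\ge c\,\varepsilon^{s/4}$ for large $D$.
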